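\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\title[A short proof of the quantum Kostant theorem]{A short proof of the quantum Kostant theorem for the general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aizenbud and Yacobi showed that the algebra of quantum matrices is a free module over the invariants of the adjoint coaction. We give a one-page proof of their theorem, by an induction on the weight of a word followed by a dimension count.
\end{abstract}

\maketitle

\section{Introduction}
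Kostant \cite{K} proved that the polynomial functions on a complex reductive Lie algebra form a free module over the invariant ones. Aizenbud and Yacobi \cite{AY} quantized this result for the general linear group: if $q$ is not a root of unity, or $q=1$, then the algebra $\A=\mathcal{O}(M_q(n))$ of quantum matrices is free over the algebra $\I$ of invariants of the adjoint coaction. The purpose of this note is to prove their theorem by a more direct argument.

We first recall how the earlier proofs go. In the classical case, Bernstein and Lunts \cite{BL} use a filtration in which the leading term of an invariant is its restriction to the diagonal matrices. This reduces the theorem to a statement about symmetric polynomials. For $n\geq3$ their filtration does not respect the quantum relations. Aizenbud and Yacobi therefore pass to an associated graded algebra $n-1$ times, treating the entries $x_{ij}$ according to the value of $|i-j|$. They develop a formalism of $q$-mutation systems to show that each intermediate algebra has a PBW basis, and they compute what becomes of $\I$ at each stage.

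Our proof needs no intermediate algebras. We give $x_{ij}$ the weight $(i-j)^2$. The letters of a word can then be permuted at will, up to a scalar and up to heavier words. A descending induction on the weight shows that an explicit set of monomials generates $\A$ over $\I$, and counting these monomials shows that they generate it freely. We quote just two results, both of which are also starting points of \cite{AY}: the PBW basis of $\A$, and the generators of $\I$ found by Domokos and Lenagan \cite{DL}.

The reduction to symmetric polynomials is taken from \cite{BL} and \cite{AY}. The observation that the quantum relations push entries away from the diagonal is also in \cite{AY}. Weighting generators so that they $q$-commute up to negligible terms is a standard device (see e.g.\ \cite{BGL}). What we add is the choice of a single such weight that vanishes exactly on the diagonal, and the count that replaces the associated graded algebras.

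Related theorems have been proved by representation theoretic methods. Joseph and Letzter \cite{JL} treat the locally finite part of $U_q(\mathfrak{g})$, and Baumann \cite{B} treats $\mathcal{O}_q(G)$ using crystal bases. Donkin \cite{Do} gives analogues of the theorems of Kostant and Richardson for the Dipper--Donkin quantum general linear group at any nonzero parameter. None of these results is used here.

\section{Preliminaries}
\subsection{Quantum groups}
Throughout, $n\geq 1$, $q\in\C^{\times}$ and $\N=\{0,1,2,\dots\}$. The algebra $\A=\mathcal{O}(M_q(n))$ has generators $x_{ij}$, $1\leq i,j\leq n$, and defining relations
\begin{gather}
x_{ij}x_{il}=qx_{il}x_{ij},\qquad x_{ij}x_{kj}=qx_{kj}x_{ij},\qquad x_{il}x_{kj}=x_{kj}x_{il},\label{easy}\\
x_{ij}x_{kl}-x_{kl}x_{ij}=(q-q^{-1})x_{il}x_{kj},\label{hard}
\end{gather}
where $i<k$ and $j<l$ whenever both indices occur. We write $\A=\bigoplus_{m\geq0}\A_m$ for the grading in which every generator has degree one.

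\begin{theorem}[{\cite[Theorem 3.5.1]{PW}}]\label{PBW}
The lexicographically ordered monomials $x_{11}^{a_{11}}x_{12}^{a_{12}}\cdots x_{nn}^{a_{nn}}$, $a\in M_n(\N)$, form a basis of $\A$. Hence $\dim\A_m$ is the number of matrices in $M_n(\N)$ whose entries add up to $m$.
\end{theorem}

The principal quantum minor attached to a set $I=\{i_1<\dots<i_d\}$ of indices is
$$
\mathrm{det}_{q,I}=\sum_{w\in S_d}(-q)^{\ell(w)}x_{i_1i_{w(1)}}\cdots x_{i_di_{w(d)}},
$$
where $\ell(w)$ is the number of inversions of $w$. The algebra $\A$ is a bialgebra with coproduct $x_{ij}\mapsto\sum_k x_{ik}\otimes x_{kj}$. Inverting the minor of size $n$ yields the Hopf algebra $\mathcal{G}=\mathcal{O}(GL_q(n))$, with antipode $S$.

\subsection{Invariants of the adjoint coaction}
In Sweedler's notation, the two adjoint coactions $\A\to\A\otimes\mathcal{G}$ are
$$
\alpha_q(f)=\sum f_{(2)}\otimes f_{(3)}S(f_{(1)}),\qquad
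\beta_q(f)=\sum f_{(2)}\otimes S(f_{(1)})f_{(3)}.
$$
Put $\I=\{f:\alpha_q(f)=f\otimes1\}$ and $\I'=\{f:\beta_q(f)=f\otimes1\}$. For $1\leq d\leq n$ consider the following elements of $\A_d$:
$$
\Delta_d=\sum_{|I|=d}\mathrm{det}_{q,I},\qquad
\Delta_d'=\sum_{|I|=d}q^{-2\sum_{i\in I}i}\,\mathrm{det}_{q,I}.
$$
For $c\in\N^n$ we abbreviate $\Delta^c=\Delta_1^{c_1}\cdots\Delta_n^{c_n}$.

\begin{theorem}[{\cite[Corollary 6.2 and Theorem 7.3]{DL}}; classical for $q=1$]\label{dl}
Suppose that $q$ is not a root of unity or that $q=1$. Then $\I=\C[\Delta_1,\dots,\Delta_n]$ and $\I'=\C[\Delta_1',\dots,\Delta_n']$, and both are commutative polynomial algebras in the listed generators.
\end{theorem}

\section{Main results}
\subsection{Main Theorem}
Let $\B$ be the family of monomials
$$
x_{11}^{a_{11}}x_{22}^{a_{22}}\cdots x_{nn}^{a_{nn}}\prod_{i\neq j}x_{ij}^{a_{ij}},
\qquad a\in M_n(\N),\quad a_{ii}<i\ \text{ for all } i,
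$$
where the off-diagonal factors are taken in lexicographic order.

\begin{theorem}\label{main}
Suppose that $q$ is not a root of unity or that $q=1$. Then $\A$ is a free graded left $\I$-module, with basis $\B$.
\end{theorem}

\begin{remark}
The hypothesis on $q$ serves only to identify $\I$. We prove for every $q\in\C^\times$ that the products $\Delta^cb$, with $c\in\N^n$ and $b\in\B$, form a linear basis of $\A$.
\end{remark}

\begin{remark}\label{variants}
The variants of the theorem noted in \cite{AY} follow as well. Reversing the order of the products in Section \ref{finalproof} shows that $\A$ is a free right $\I$-module. The automorphism $x_{ij}\mapsto q^{-2i}x_{ij}$ of $\A$ sends $\Delta_d$ to $\Delta'_d$ and rescales each monomial, so both statements hold with $\I'$ in place of $\I$.
\end{remark}

\subsection{Reflection Equation Algebras}
Let $\mathcal{S}$ be the reflection equation algebra and $\mathcal{J}$ its algebra of adjoint invariants. There is a graded linear isomorphism $\Phi:\A\to\mathcal{S}$ such that $\Phi(\I')=\mathcal{J}$ and $\Phi(fg)=\Phi(f)\Phi(g)$ for $f\in\I'$ and $g\in\A$ (see \cite[Section 7.4]{M} and the proof of \cite[Lemma 3.2]{D}). As in \cite{AY}, applying $\Phi$ to the $\I'$-basis $\B$ of Remark \ref{variants} gives the following.

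\begin{corollary}
For $q$ as in Theorem \ref{main}, $\Phi(\B)$ is a basis of $\mathcal{S}$ over $\mathcal{J}$.
\end{corollary}

\section{The proof}
\subsection{Sketch of proof}
To expand a word in the generators over $\I$, we move its diagonal letters to the left and rewrite their product using the classical fact below, which is found in \cite{A}. Both steps produce error terms. These are heavier words of the same length, so the process stops.

Let $e_1,\dots,e_n$ be the elementary symmetric polynomials in $y_1,\dots,y_n$.

\begin{proposition}\label{artin}
The products $e_1^{c_1}\cdots e_n^{c_n}\,y_1^{a_1}\cdots y_n^{a_n}$, with $c_i\geq0$ and $0\leq a_i<i$, span $\C[y_1,\dots,y_n]$.
\end{proposition}

\begin{proof}
Let $R_i=\C[e_1,\dots,e_n,y_{i+1},\dots,y_n]$. The polynomial $\prod_{j\leq i}(T-y_j)$ lies in $R_i[T]$, being the quotient of the monic polynomials $\prod_{j\leq n}(T-y_j)$ and $\prod_{j>i}(T-y_j)$ of $R_i[T]$. It is monic of degree $i$ and has the root $y_i$. So $1,y_i,\dots,y_i^{i-1}$ span $R_{i-1}=R_i[y_i]$ over $R_i$. Apply this for $i=1,\dots,n$.
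\end{proof}

\subsection{Weights}
A \textbf{word} of length $m$ is a sequence $x_{i_1j_1}\cdots x_{i_mj_m}$ of generators, and its \textbf{weight} is $\sum_r(i_r-j_r)^2$. In equations a word stands for its product in $\A_m$. A word has weight zero exactly when all its letters are diagonal.

\begin{lemma}\label{swap}
Let $u'$ be a permutation of the word $u$. Then $u$ is a linear combination of $u'$ and of words of the same length and greater weight.
\end{lemma}

\begin{proof}
Permuting letters changes neither length nor weight, so it suffices to exchange two adjacent, distinct letters. If they are related by \eqref{easy}, this only introduces a scalar. Otherwise they are $x_{ij}$ and $x_{kl}$ with $i<k$ and $j<l$, and \eqref{hard} introduces one more word, in which the pair is replaced by $x_{il}x_{kj}$. That word is heavier by
\[
(i-l)^2+(k-j)^2-(i-j)^2-(k-l)^2=2(k-i)(l-j)>0.\qedhere
\]
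\end{proof}

\begin{lemma}\label{diag}
A word $v$ of weight zero is a linear combination of elements $\Delta^cx_{11}^{a_1}\cdots x_{nn}^{a_n}$ with $0\leq a_i<i$, and of words of positive weight with the same length as $v$.
\end{lemma}

\begin{proof}
The words of positive weight span a two-sided ideal of $\A$. The quotient is generated by the images of the $x_{ii}$, which commute by \eqref{hard}. In a principal minor only the term $w=1$ has weight zero, so the image of $\Delta_d$ is $e_d$ evaluated at the images of the $x_{ii}$. By Proposition \ref{artin}, $v$ is therefore a linear combination of the stated elements and of words of positive weight. All of these are homogeneous, so we may discard those whose degree differs from the length of $v$.
\end{proof}

\subsection{Proof of main theorem}\label{finalproof}
Let $q\in\C^\times$ be arbitrary. We show that the products $\Delta^cb$, with $c\in\N^n$ and $b\in\B$, form a basis of $\A$.

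\emph{They span.} Let $V$ be their span, and suppose that some word, of length $m$ say, is not in $V$. Among the finitely many words of length $m$ outside $V$, choose one, $u$, of maximal weight $s$. Permute the letters of $u$ into the form $vz$, where $v$ consists of the diagonal letters and $z$ of the off-diagonal ones in lexicographic order. Then $z$ has weight $s$. Expand $v$ by Lemma \ref{diag} and multiply on the right by $z$. This writes $vz$ as a combination of products $\Delta^cb$ and of words of length $m$ and weight greater than $s$. These words lie in $V$ by the choice of $u$, so $vz\in V$. For the same reason, Lemma \ref{swap} now gives $u\in V$, a contradiction.

\emph{They are independent.} If $b\in\B$ has exponent matrix $a$, then $\Delta^cb$ is homogeneous, and its degree is the sum of the entries of
$$
a+\mathrm{diag}(c_1,2c_2,\dots,nc_n).
$$
Dividing the $i$th diagonal entry by $i$ with remainder, we see that every matrix in $M_n(\N)$ arises in this way from exactly one pair $(c,b)$. By Theorem \ref{PBW}, exactly $\dim\A_m$ pairs give a product of degree $m$. These products span $\A_m$, so they form a basis of it.

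Finally, let $q$ be as in Theorem \ref{main}. By Theorem \ref{dl} the $\Delta^c$ form a basis of $\I$. Hence every element of $\A$ is uniquely a finite sum $\sum_{b\in\B}f_b\,b$ with $f_b\in\I$. Since the elements of $\B$ are homogeneous, this proves Theorem \ref{main}.\qed

\end{document}
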